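# A prescription-independent signature of classical self-gravity in an unstable oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a steady-state optomechanical test of the Schrödinger-Newton (SN) equation in which the test mass sits in an inverted potential, is observed with dim coherent light, and is held in place by feedback. For one choice of feedback, pre-selection, the causal-conditional prescription, and every delayed or partial prescription between them predict the same statistics for the outgoing light. The common signature is a white deficit in the inferred force noise, which can be comparable to room-temperature thermal noise. We give a test with an explicit finite-time error bound. For a 200 g tungsten mass at 300 K, limited by thermal and shot noise, both error probabilities fall below 10% in about 40 minutes with 1 nW of light. We also prove lower bounds on the duration of any experiment in the quadratic SN regime, including adaptive and non-Gaussian ones. When thermal noise is the limitation, the proposal is optimal up to a constant factor.

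## I. Introduction

If gravity is classical and is sourced by the expectation value of the mass density, a crystal is attracted by its own wavefunction. Yang *et al.* [1] showed that its center of mass then feels an extra harmonic potential, centered on its mean position, with frequency $\omega_{\rm SN}$.

Helou *et al.* [2] turned this into an experimental proposal. They separated thermal noise into classical and quantum parts, and found that the predictions depend on how Born's rule is extended to a nonlinear theory. Their pre-selection prescription gives a narrow spectral peak, resolvable in an estimated 1.6 hours at 300 K. Their post-selection prescription gives a dip, resolvable in 13 days at 1 K.

Both prescriptions have since lost favor. Pre-selection conflicts with the Page-Geilker experiment [3], and post-selection lets later measurements affect earlier motion. The current benchmark is the causal-conditional prescription, in which gravity is sourced by the state conditioned on past measurement results [4–8]. It is much harder to test, because gravity follows the measured trajectory and the peak disappears [5]. Delayed and non-stationary measurements have been proposed to recover a signal [7, 9]. The most favorable steady-state proposal we know is that of Liu, Chen, Somiya and Ma [10]. It reaches unit signal-to-noise ratio in about $10^4$ s, using 1 kg mirrors at 1 K, a quality factor of $10^7$, and 10 dB of squeezing. A first torsion-balance search [11] met two further obstacles: the pre-selection peak builds up only over the mechanical ring-down time, and the servo changes the prediction.

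In this paper we make the stiffness of the oscillator negative and treat the servo as part of the design. We obtain three results.

1. A proportional-derivative feedback law makes a whole class of prescriptions agree exactly. The class contains pre-selection and the causal-conditional prescription, but not post-selection.
2. The common signature can be resolved in under an hour with the room-temperature mass and damping of Ref. [2]. The thermal acceleration noise power is then $2.5\times10^6$ times that of Ref. [10].
3. The measurement time is set, from above and from below, by
$$
t_*=\frac{2k_BT_0\gamma_m}{M\omega_{\rm SN}^4\sigma^2}, \tag{1}
$$
provided $\omega_{\rm SN}t_*\ge3.2$. Here $M$ is the mass, $T_0$ the temperature, $\gamma_m$ the damping rate, and $\sigma$ the allowed width of the center-of-mass state.

Several ingredients are known. Inverted potentials have been proposed for expanding wave packets [12] and for speeding up gravity-induced entanglement [13], and trap modulation for enhancing SN effects [14]. The causal-conditional spectrum of a stable oscillator was derived in Refs. [5–7, 10], and our spectrum is its continuation to negative stiffness. Ref. [10] is the closest work, and we compare its mechanism with ours in section IV B. Feedback that cancels the fluctuations of a conditional mean comes from quantum control [15, 16]. Our general lower bound adapts the purification method of noisy quantum metrology [17, 18].

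Section II sets up the dynamics. Section III defines the prescriptions and shows how feedback makes them agree. Section IV derives the signature, and section V bounds the time needed to resolve it. We conclude in section VI. The statistical bounds are proved in the appendices.

## II. Dynamics of an unstable optomechanical setup under the Schrödinger-Newton theory

### A. The center-of-mass Hamiltonian

We use the Hamiltonian of Refs. [1, 2],
$$
\hat H=\frac{\hat p^2}{2M}+\frac12M\omega_{\rm cm}^2\hat x^2+\frac k2(\hat x-X)^2,\qquad k\equiv M\omega_{\rm SN}^2, \tag{2}
$$
where $X$ is the mean position in the state that sources gravity. Standard quantum mechanics (QM) corresponds to $k=0$.

Eq. (2) holds when the width $\Delta x_{\rm cm}$ of that state is small compared with the zero-point spread $\Delta x_{\rm zp}$ of the atoms about their lattice sites. We therefore require $\Delta x_{\rm cm}\le\sigma$. In examples we take $\sigma^2=\Delta x_{\rm zp}^2/10$, the margin used in Ref. [2]. All our results refer to this quadratic model.

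We choose a negative stiffness,
$$
\omega_{\rm cm}^2=-\lambda^2,\qquad \lambda^2\ge2\omega_{\rm SN}^2, \tag{3}
$$
so that $\omega_q^2\equiv\omega_{\rm cm}^2+\omega_{\rm SN}^2$ is also negative. The stiffness must come from a physical potential, such as an electrostatic or magnetic anti-spring, and not from the servo.

### B. Equations of motion with light, feedback and thermal noise

Let $s=d/dt$, which becomes $-i\omega$ in the frequency domain, and define
$$
D_c=s^2+\gamma_ms+\omega_{\rm cm}^2,\qquad D_q=D_c+\omega_{\rm SN}^2 .
$$
The phase quadrature of the reflected light, in units of displacement, gives a record $z$. With a feedback force $u$, the equations of motion are
$$
MD_q\hat x=kX+\hat f_q+f_{\rm cl}+u,\qquad \hat z=\hat x+\hat n. \tag{4}
$$
The shot noise $\hat n$, the quantum force $\hat f_q$ and the classical force $f_{\rm cl}$ are uncorrelated and Gaussian. We take them to be white, with double-sided spectra $S_n$, $S_q$ and $S_{\rm cl}$. The force $\hat f_q$ includes radiation-pressure noise, so $S_q\ge\hbar^2/4S_n>0$.

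The thermal force has spectrum
$$
S_T=2k_BT_0M\gamma_m .
$$
In the *classical bath* of Ref. [2], its realization is part of the state that sources gravity, and $S_{\rm cl}=S_T$. In the *quantum bath* of Ref. [6], it is counted in $S_q$. We allow any division between the two, and write $N=S_q+S_{\rm cl}$ for the total.

## III. Measurements and feedback in nonlinear quantum optomechanics

### A. Causal prescriptions

Let $x_c(t)$ be the mean position conditioned on the histories of $z$ and $f_{\rm cl}$ up to time $t$. We call a prescription *causal* if
$$
X(t)=\mathbb E\,[\,x_c(t)\mid\mathcal G_t\,], \tag{5}
$$
where $\mathcal G_t$ is any part of this information that includes the history of $f_{\rm cl}$. Thus $X$ is the mean position in the state conditioned on $\mathcal G_t$.

Pre-selection includes none of the record in $\mathcal G_t$, and the causal-conditional prescription includes all of it. Eq. (5) also covers collapse after an arbitrary delay, and conditioning on a coarse-grained or nonlinear function of the record.

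### B. The conditional state

In every causal prescription, $kX$ is a force computed from past classical data. Eq. (4) is then a feedback system within linear quantum mechanics [7], and its conditional state obeys the Kalman filter [15]:
$$
\begin{aligned}
\dot x_c&=v_c+g_1\nu,\\
\dot v_c&=-\gamma_mv_c-\omega_q^2x_c+(kX+f_{\rm cl}+u)/M+g_2\nu .
\end{aligned}\tag{6}
$$
The innovation $\nu=z-x_c$ is Gaussian white noise with spectrum $S_n$, independent of $f_{\rm cl}$. The gains are $g_1=V_{xx}/S_n$ and $g_2=V_{xv}/S_n$, where $V$ is the conditional covariance of position and velocity. Known forces do not affect $V$, which in steady state satisfies
$$
\begin{aligned}
2V_{xv}&=V_{xx}^2/S_n,\\
V_{vv}-\gamma_mV_{xv}-\omega_q^2V_{xx}&=V_{xx}V_{xv}/S_n,\\
S_q/M^2-2\gamma_mV_{vv}-2\omega_q^2V_{xv}&=V_{xv}^2/S_n .
\end{aligned}
$$
The stabilizing solution is $g_1=a-\gamma_m$ and $g_2=g_1^2/2$, with
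$$
b=\sqrt{\omega_q^4+\frac{S_q}{M^2S_n}},\qquad a=\sqrt{\gamma_m^2+2(b-\omega_q^2)} . \tag{7}
$$
In particular,
$$
V_{xx}=(a-\gamma_m)S_n. \tag{8}
$$

We define two polynomials,
$$
\phi=s^2+as+b,\qquad \chi=\phi-\omega_{\rm SN}^2 .
$$
Eq. (3) gives $b>\omega_{\rm SN}^2$, so both have their roots in the left half plane. Eliminating $v_c$ from Eq. (6), and using $g_1(s+\gamma_m)+g_2=\phi-D_q$, we obtain
$$
M\phi\,x_c=kX+f_{\rm cl}+u+M(\phi-D_q)z. \tag{9}
$$

### C. A feedback law under which the prescriptions agree

The record drops out of Eq. (9) if the feedback force is
$$
u_*=-M(\phi-D_q)z=-M\left[(a-\gamma_m)\dot z+(b-\omega_q^2)z\right]. \tag{10}
$$
A real servo has gain errors and finite bandwidth, so we write $u=u_*+\delta u$. For a process $g$ on $[0,\tau]$, let $\|g\|^2=\int_0^\tau\mathbb E\,g^2\,dt$.

We claim that, for every causal prescription and every $\tau$,
$$
\|x_c-X\|\le\frac{\|\phi^{-1}\delta u\|}{M\,(1-\omega_{\rm SN}^2/b)} . \tag{11}
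$$
In particular, **when $u=u_*$, all causal prescriptions give $X=x_c$ and $\Delta x_{\rm cm}^2=V_{xx}$.**

To prove this, let $x_0$ solve $M\chi x_0=f_{\rm cl}$ with the same initial data as $x_c$. It depends only on the past of $f_{\rm cl}$, so it is known given $\mathcal G_t$. Put $e=x_c-x_0$. Eq. (5) gives $X-x_0=\mathbb E[e|\mathcal G_t]$, and Eq. (9) becomes
$$
\phi\,e=\omega_{\rm SN}^2\,\mathbb E[e|\mathcal G_t]+\delta u/M ,
$$
with zero initial data. Because $\omega_q^2<0$,
$$
|\phi(-i\omega)|^2=b^2+(\gamma_m^2-2\omega_q^2)\omega^2+\omega^4\ge b^2 ,
$$
so the causal filter $\phi^{-1}$ has norm at most $1/b$. Conditional expectation does not increase the mean square. Hence
$$
\|e\|\le(\omega_{\rm SN}^2/b)\|e\|+\|\phi^{-1}\delta u\|/M .
$$
Finally, $x_c-X=e-\mathbb E[e|\mathcal G_t]$ has norm at most $\|e\|$. This proves Eq. (11).

Physically, the servo undoes each shift of the wave packet that the measurement causes. The record then carries no further information about the present position, and it does not matter whether gravity has access to it. The gains in Eq. (10) depend on $S_q$, and are set for the bath model under test.

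## IV. Signature of classical gravity

Our observable is the force inferred from the record after the known feedback is subtracted:
$$
r\equiv MD_cz-u. \tag{12}
$$
For $u=u_*$ we have $r=M\chi z$, so the spectrum of the record is that of $r$ divided by $M^2|\chi|^2$.

### A. Baseline: standard quantum mechanics

Without self-gravity, Eq. (4) gives $r=MD_cn+f_q+f_{\rm cl}$ for any feedback. Its spectrum is
$$
R_0(\omega)=M^2|D_c|^2S_n+N. \tag{13}
$$
The loop with $u=u_*$ is stable, because its characteristic polynomial is $\chi$.

### B. Signature of the causal prescriptions

Substituting $x_c=z-\nu$ into Eq. (9) gives the exact relation
$$
r=M\chi\nu+f_{\rm cl}-k(x_c-X). \tag{14}
$$
In the causal-conditional prescription the last term vanishes for any feedback. In every other causal prescription it vanishes for $u=u_*$, and is otherwise bounded by Eq. (11).

When it vanishes, $r$ is Gaussian with spectrum $R_1=M^2|\chi|^2S_n+S_{\rm cl}$. Eq. (7) implies $|\phi|^2=|D_q|^2+S_q/(M^2S_n)$. Since $\chi=\phi-\omega_{\rm SN}^2$ and $D_c=D_q-\omega_{\rm SN}^2$,
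$$
|\chi|^2-|D_c|^2=\frac{S_q}{M^2S_n}-2\omega_{\rm SN}^2\,{\rm Re}(\phi-D_q),
$$
and ${\rm Re}(\phi-D_q)=b-\omega_q^2$. Therefore
$$
R_1(\omega)=R_0(\omega)-\Delta, \tag{15}
$$
$$
\Delta=2M^2\omega_{\rm SN}^2S_n(b-\omega_q^2)=M^2\omega_{\rm SN}^2(a+\gamma_m)V_{xx}. \tag{16}
$$
The signature is a white deficit in the force noise.

The sign of $\omega_q^2$ decides its size. In the causal-conditional prescription, the derivation of Eq. (16) also applies to a stable oscillator. There $b-\omega_q^2\le(S_q/M^2S_n)^{1/2}$, so
$$
\Delta\le2k\sqrt{S_qS_n}\qquad(\omega_q^2\ge0).
$$
The right-hand side is $\hbar M\omega_{\rm SN}^2$ when $S_q$ is the back action of an ideal readout. For the unstable oscillator we have instead
$$
\Delta\ge4M^2\omega_{\rm SN}^2(\lambda^2-\omega_{\rm SN}^2)S_n, \tag{17}
$$
for every bath model. This bound grows as the light is dimmed. The instability spreads the wave packet until the measurement can resolve it, so no radiation-pressure noise is needed to make the packet wide. In the first example of section V D, $\Delta\approx2\times10^9\,\hbar M\omega_{\rm SN}^2$.

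A related effect is present in Ref. [10], where the squared frequency of the optimal filter has a negative real part at the chosen homodyne angle $\theta$. For coherent light, the part of the back-action force correlated with the readout noise is $(\hbar\cot\theta/2S_n)\,n$. Since $n=z-x$, this acts on the conditional state as a spring of constant $\hbar\cot\theta/2S_n$. Reaching our room-temperature operating point in that way would take $|\theta|\approx10^{-9}$ rad, and radiation-pressure noise as large as the thermal noise. A physical anti-spring makes $\lambda$ and $S_n$ independent.

### C. Calibration and the role of the environment

The baseline can be measured in the same apparatus. The mean motion responds to a classical drive through $D_c$ in both theories. The high-frequency spectrum gives $S_n$. A run with brighter light gives the thermal noise, because $\Delta\to0$ as $S_n\to0$ at fixed $S_q$. Additional uncorrelated noise in the dim run raises the spectrum, and so cannot imitate a deficit.

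Light that is lost without being measured only changes $S_n$ and $S_q$. The situation differs if the environment, or an auxiliary observer [7], supplies gravity with a second position record of imprecision $S_{\rm env}$. The two records are equivalent to one record $z'$ of imprecision
$$
S_n'=(S_n^{-1}+S_{\rm env}^{-1})^{-1},
$$
together with the independent noise $z-z'$. That noise adds equally to $R_0$ and $R_1$. In the causal-conditional prescription, the deficit is then given by Eqs. (7) and (16) with $S_n'$ in place of $S_n$.

The bath models of Refs. [2, 6, 10] contain no such record, and we assume the same below. This assumption is more demanding for a dim probe than for a bright one. A null result would exclude the causal-conditional theory only for $S_{\rm env}\gtrsim S_n$.

## V. Feasibility analysis

### A. A test with a finite-time error bound

We use the stationary form of the likelihood ratio test. Pass $r$ through a stable causal filter with squared modulus $1/R_1-1/R_0$, and call the output $w$. Such a filter exists because this function is positive and rational. Define
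$$
Y=\int_0^\tau w^2dt,\qquad y_{\rm th}=\tau\int\frac{d\omega}{2\pi}\ln\frac{R_0}{R_1}.
$$
We decide for QM if $Y>y_{\rm th}$, and for SN otherwise.

In Appendix A we show that, in steady state and for every $\tau$, each error probability is at most $e^{-B\tau}$. Here $B$ is the Bhattacharyya rate [19],
$$
B=\frac12\int\frac{d\omega}{2\pi}\ln\frac{R_0+R_1}{2\sqrt{R_0R_1}}=\frac{2A_{1/2}-A_0-A_1}{4}, \tag{18}
$$
$$
A_j=\left[\gamma_m^2+2\lambda^2+2\sqrt{\lambda^4+\frac{N-j\Delta}{M^2S_n}}\,\right]^{1/2}.
$$
A duration
$$
\tau=B^{-1}\ln(1/p) \tag{19}
$$
therefore keeps both errors below $p$. There is no undecided outcome, so the test also meets the criterion of Ref. [2]. The settling time is set by the poles of the loop and the filter, not by $1/\gamma_m$.

### B. Time required to resolve the signature

From here on we neglect $\gamma_m$ against $\lambda$, and set $N=S_T$. The relative corrections are below $10^{-5}$ in the room-temperature examples. We choose $\lambda$ and $S_n$ so that
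$$
M^2\lambda^4S_n=S_T,\qquad V_{xx}=aS_n=\sigma^2. \tag{20}
$$
The first condition fixes $S_n$, and the second then reads $\lambda^4/a=\omega_{\rm SN}^4t_*$. By Eq. (7),
$$
2\sqrt{\lambda^2-\omega_{\rm SN}^2}\le a\le2.2\,\lambda .
$$
Thus $\lambda^4/a$ is below $3.2\,\omega_{\rm SN}^3$ at $\lambda^2=3\omega_{\rm SN}^2$, and tends to infinity with $\lambda$. By continuity, Eq. (20) has a solution with $\lambda^2\ge3\omega_{\rm SN}^2$ whenever $\omega_{\rm SN}t_*\ge3.2$.

Using $-\ln(1-y)\ge y$ and $R_1\le R_0$,
$$
B=-\frac14\int\frac{d\omega}{2\pi}\ln\left[1-\frac{\Delta^2}{(R_0+R_1)^2}\right]\ge\frac{\Delta^2}{16}\int\frac{d\omega}{2\pi R_0^2}=\frac{I\lambda\Delta^2}{16S_T^2},
$$
where, as evaluated in Appendix A,
$$
I=\int\frac{dv}{2\pi}\frac1{[(1+v^2)^2+1]^2}=0.0520 .
$$
Eqs. (16) and (20) give $\Delta^2/S_T^2=a^3/(\lambda^4t_*)$. Hence
$$
B\ge\frac{I}{2t_*}\left(1-\frac{\omega_{\rm SN}^2}{\lambda^2}\right)^{3/2}.
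$$
For every causal prescription and every division of the bath, the minimum measurement time therefore satisfies
$$
\tau_{\min}\le71\,t_*\ln(1/p)\qquad(\omega_{\rm SN}t_*\ge3.2). \tag{21}
$$
The coefficient can be replaced by 39 when $\omega_{\rm SN}t_*$ is large enough.

### C. Time required by any experiment

We now ask whether another design could do much better. Consider an experiment of duration $\tau$ that starts from the same state in both theories and has both error probabilities at most $p<1/2$. The mass is subject to a white thermal force of spectrum $S_T$, which the experimenter cannot observe directly. The variable $X$ may depend on past records and past thermal forces.

First, suppose the experiment uses Gaussian states, quadratic Hamiltonians and Gaussian measurements, with arbitrary classical adaptivity. This includes squeezing, delay lines, pulses and trap modulation. If the time average of $\mathbb E\langle(\hat x-X)^2\rangle$ under SN is at most $\sigma^2$, Appendix B shows that
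$$
\tau\ge2\,t_*\,(1-2p)\ln\frac{1-p}{p}. \tag{22}
$$
This matches Eq. (21) in its dependence on all the physical parameters, and on $p$ as $p\to0$.

Second, allow arbitrary quantum operations, including non-Gaussian states, entangled memories and error correction. We now state the width constraint as $\mathbb E\langle(\hat x-X)^4\rangle\le3\sigma^4$ under SN, which is the value for a Gaussian of width $\sigma$. If $\epsilon\equiv\hbar k/2S_T\le1$, Appendix C shows that
$$
\tau\ge\frac4{\sqrt3}\left(1+\sqrt{1-\epsilon^2}\right)\left(1-2\sqrt{p(1-p)}\right)t_* . \tag{23}
$$
At a fixed confidence level, no such strategy improves on Eq. (21) by more than a constant factor.

### D. Examples

Table I evaluates Eqs. (18) and (19). Columns 1 and 2 use the room-temperature mass and damping rate of Ref. [2], with the design of Eq. (20). Column 3 uses the osmium mass, temperature and damping rate of Ref. [10]. Thermal noise is negligible there, and we take $\lambda^2=3\omega_{\rm SN}^2$ and $V_{xx}=\sigma^2$. The optical power $P$ is for a single reflection of 1064 nm light of angular frequency $\omega_L$, for which $S_n=\hbar c^2/(16\omega_LP)$.

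| | W, classical bath | W, quantum bath | Os, either bath |
|---|---|---|---|
| $M$ (kg) | 0.2 | 0.2 | 1 |
| $T_0$ (K) | 300 | 300 | 1 |
| $\gamma_m$ (s$^{-1}$) | $6.28\times10^{-6}$ | $6.28\times10^{-6}$ | $3.77\times10^{-9}$ |
| $\omega_{\rm SN}$ (s$^{-1}$) | 0.359 | 0.359 | 0.488 |
| $\sigma^2$ (m$^2$) | $6.05\times10^{-25}$ | $6.05\times10^{-25}$ | $4.09\times10^{-25}$ |
| $\lambda$ (s$^{-1}$) | 0.926 | 0.965 | 0.845 |
| $S_n$ (m$^2$/Hz) | $3.5\times10^{-25}$ | $3.0\times10^{-25}$ | $3.0\times10^{-25}$ |
| $P$ (nW) | 0.9 | 1.1 | 1.1 |
| $\Delta/R_0(0)$ | 0.26 | 0.30 | 0.89 |
| $\tau$ for $p=10\%$ | 39 min | 26 min | 105 s |
| $\tau$ for $p=1\%$ | 78 min | 51 min | 210 s |

*Table I. Sufficient measurement times. Each column holds for all causal prescriptions.*

For the parameters of column 1, Ref. [2] estimated 1.6 hours at $p=10\%$. That estimate applies to pre-selection alone, and presupposes a steady state reached over $1/\gamma_m\approx44$ hours. Here the slowest closed-loop time constant is about 2 s. Column 3 should be compared with the $10^4$ s needed for unit signal-to-noise ratio in Ref. [10].

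For columns 1 and 2, $t_*=26$ s and $\epsilon\approx10^{-10}$. At $p=10\%$, Eqs. (22) and (23) give 91 s and 48 s. The constants in our upper and lower bounds thus remain well apart.

These times include only thermal and quantum noise, and assume that the anti-spring adds no dissipation. In column 1, technical noise below about 0.2 Hz must be smaller than $10^{-13}\ {\rm N}/\sqrt{\rm Hz}$ in force and $6\times10^{-13}\ {\rm m}/\sqrt{\rm Hz}$ in displacement. The latter includes motion of the anti-spring's support. These are demanding requirements, and we have not made a technical noise budget. As in Ref. [2], anharmonic corrections to Eq. (2), of relative order $\sigma^2/\Delta x_{\rm zp}^2$, are neglected.

## VI. Conclusions

The small steady-state signature of causal-conditional gravity found for phase readout of a stable oscillator is not a general feature of the theory. With negative stiffness, shot noise sets the width of the conditional state. Self-gravity then lowers the inferred force noise by an amount comparable to room-temperature thermal noise.

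The feedback that stabilizes the mass can also remove the dependence on when, or whether, the record collapses the state that sources gravity. For a given bath model, one experiment then tests every prescription of the form (5). It does not test post-selection, or models in which the environment tells gravity the position much more precisely than the probe does.

Finally, when thermal noise is the limitation, the time $t_*$ of Eq. (1) is both necessary and sufficient, up to constants, for testing the quadratic SN equation. The best constants, and the corresponding limit beyond the quadratic regime, remain open.

## Appendix A: Derivation of the error bound

Let $w$ be a centered stationary Gaussian process with bounded, integrable spectrum $S_w$, and let $2\zeta\sup S_w<1$. We first show that
$$
\ln\mathbb E\,e^{\zeta Y}\le-\frac\tau2\int\frac{d\omega}{2\pi}\ln(1-2\zeta S_w). \tag{A1}
$$
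Let $e_i$ be a complete orthonormal set of eigenfunctions of the covariance of $w$ on $[0,\tau]$, with eigenvalues $\mu_i$ and Fourier transforms $\tilde e_i$. Then $Y$ is a sum of independent squared Gaussians, and
$$
\ln\mathbb E\,e^{\zeta Y}=\sum_ig(\mu_i),\qquad g(\mu)=-\tfrac12\ln(1-2\zeta\mu).
$$
Each $\mu_i$ is the average of $S_w$ over the probability measure $|\tilde e_i|^2d\omega/2\pi$. The function $g$ is convex for either sign of $\zeta$, so Jensen's inequality gives
$$
g(\mu_i)\le\int\frac{d\omega}{2\pi}\,g(S_w)\,|\tilde e_i|^2 .
$$
Parseval's identity for $e^{i\omega t}$ on $[0,\tau]$ gives $\sum_i|\tilde e_i(\omega)|^2=\tau$. Since $g$ has a fixed sign, we may sum under the integral, which proves Eq. (A1).

Under QM, $S_w=\Delta/R_1$. Markov's inequality and Eq. (A1) with $\zeta=-1/4$ give
$$
\ln\Pr(Y\le y_{\rm th})\le\frac{y_{\rm th}}4-\frac\tau2\int\frac{d\omega}{2\pi}\ln\frac{R_0+R_1}{2R_1}=-B\tau .
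$$
Under SN, $S_w=\Delta/R_0<1$. Taking $\zeta=1/4$ gives
$$
\ln\Pr(Y>y_{\rm th})\le-\frac{y_{\rm th}}4-\frac\tau2\int\frac{d\omega}{2\pi}\ln\frac{R_0+R_1}{2R_0}=-B\tau .
$$

To evaluate $B$, we factor
$$
R_0-j\Delta=M^2S_n(\omega^2+c_j^2)(\omega^2+c_j'^2),
$$
where $c_j$ and $c_j'$ have positive real parts. Matching coefficients gives $c_j+c_j'=A_j$. The closed form in Eq. (18) follows from
$$
\int\frac{d\omega}{2\pi}\ln\frac{\omega^2+c^2}{\omega^2+d^2}=c-d\qquad({\rm Re}\,c,\ {\rm Re}\,d>0).
$$
The same identity gives
$$
\int\frac{dv}{2\pi}\ln\frac{(1+v^2)^2+y}{(1+v^2)^2}=\sqrt{2+2\sqrt{1+y}}-2 .
$$
Differentiating twice at $y=1$, we find
$$
I=\frac{2+3\sqrt2}{8\sqrt2\,(2+2\sqrt2)^{3/2}}=0.0520 .
$$

## Appendix B: Lower bound for Gaussian experiments

Given the classical data, all operations are Gaussian in both theories, because $X$ enters Eq. (2) as a classical drive. The Wigner representation is therefore an exact classical stochastic model of the experiment.

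Let $f_T$ be the thermal force, and let $\Xi$ collect all other random inputs, which are independent of $f_T$. Under QM, the data are a function $\Phi(\Xi,f_T)$. Under SN, the only change is the force $F=-k(x-X)$. The data are then $\Phi(\Xi,f_T+F)$, with the same $\Phi$.

We use the following consequence of Girsanov's theorem [20]. If $f_T$ is Gaussian white noise of spectrum $S_T$, and $F(t)$ depends only on $\Xi$ and the past of $f_T$, then the relative entropy of $(\Xi,f_T+F)$ with respect to $(\Xi,f_T)$ on $[0,\tau]$ is at most $\int_0^\tau\mathbb E F^2dt/2S_T$.

Applying $\Phi$ cannot increase relative entropy. The distributions of the data therefore satisfy
$$
D(P_{\rm SN}\|P_{\rm QM})\le\frac{k^2\sigma^2\tau}{2S_T}=\frac{\tau}{2t_*}.
$$
Reducing the data to a binary decision cannot increase it either. If both errors are at most $p$, the relative entropy of the decision is at least $(1-2p)\ln[(1-p)/p]$. This proves Eq. (22).

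## Appendix C: Lower bound for arbitrary quantum experiments

We divide the experiment into steps of length $\delta$. The bound will not depend on $\delta$, and so also holds in the continuous limit. Each step has two parts.

1. An arbitrary channel, the same in both theories, acts on the mass and the laboratory. It includes the non-gravitational motion, measurements and feedback.
2. The mass receives a thermal kick $e^{i\xi\hat x/\hbar}$, where $\xi$ is a fresh Gaussian variable of variance $S_T\delta$. Under SN it is also acted on by $e^{-ik\delta(\hat x-X)^2/2\hbar}$, where $X$ is a classical variable fixed before the kick.

Let $\rho_0$ and $\rho_1$ be the states of the mass and laboratory under QM and SN, averaged over everything the experimenter cannot observe. Their fidelity $\mathcal F={\rm Tr}|\sqrt{\rho_0}\sqrt{\rho_1}|$ starts at 1, and does not decrease in the first part of a step.

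The difficulty in the second part is that $X$ may depend on earlier kicks, so the evolution of $\rho_1$ is not given by a channel. We handle this by placing $X$ in the purifying system. Take the joint state of the mass, the laboratory and a register holding $X$ under SN, and purify it to $|\psi_1\rangle$. Regard the register as part of the purifying system $\mathcal R$, on which $X$ is an operator $\hat X$. By Uhlmann's theorem [21], $\rho_0$ has a purification $|\psi_0\rangle$ in the same space, enlarged if necessary, with $\langle\psi_0|\psi_1\rangle=\mathcal F$.

Let $\hat y=\hat x-\hat X$ have spectral measure $d\Pi(y)$. Introduce an auxiliary mode with coherent states $|\alpha\rangle$, and define two isometries,
$$
W_0=\int d\Pi(y)\otimes|\kappa y\rangle,\qquad
W_1=\int e^{-ik\delta y^2/2\hbar}\,d\Pi(y)\otimes|e^{i\beta}\kappa y\rangle,
$$
where $\kappa^2=S_T\delta/\hbar^2$ and $\beta=\arcsin\epsilon$.

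In both cases, tracing out the mode multiplies the $(y,y')$ matrix element by $e^{-\kappa^2(y-y')^2/2}$. This is the average over kicks $e^{i\xi\hat y/\hbar}$. The factor $e^{-i\xi\hat X/\hbar}$ in such a kick acts on $\mathcal R$ alone, and disappears when $\mathcal R$ is traced out. Hence $W_0|\psi_0\rangle$ and $W_1|\psi_1\rangle$ purify the two states after the step.

The overlap of coherent states gives
$$
W_0^\dagger W_1=\exp\left[-\kappa^2(1-e^{i\beta})\hat y^2-\frac{ik\delta}{2\hbar}\hat y^2\right]=e^{-\Gamma\delta\,\hat y^2},
$$
$$
\Gamma=\frac{k^2}{4S_T\left(1+\sqrt{1-\epsilon^2}\right)},
$$
because our choice of $\beta$ cancels the imaginary part of the exponent. By Uhlmann's theorem and $1-e^{-v}\le v$, the new fidelity satisfies
$$
\mathcal F'\ge\left|\langle\psi_0|e^{-\Gamma\delta\hat y^2}|\psi_1\rangle\right|\ge\mathcal F-\Gamma\delta\,\langle\psi_1|\hat y^4|\psi_1\rangle^{1/2}\ge\mathcal F-\sqrt3\,\Gamma\sigma^2\delta .
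$$
Summing over the steps gives $\mathcal F(\tau)\ge1-\sqrt3\,\Gamma\sigma^2\tau$.

The final measurement cannot decrease the fidelity, so a decision with both errors at most $p$ requires $\mathcal F(\tau)\le2\sqrt{p(1-p)}$. Combining the two inequalities, and using $t_*=S_T/(k^2\sigma^2)$, proves Eq. (23).
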